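\documentclass[12pt]{article}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\QCA}{\mathrm{QCA}}
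\newcommand{\rB}{\mathrm{B}}
\newcommand{\hB}{\widehat{\mathrm{B}}}
\newcommand{\Loc}{\textup{\textsc{Loc}}}
\newcommand{\Az}{\textup{\textsc{Az}}}
\newcommand{\BornCoarse}{\textup{\textsc{BornCoarse}}}
\newcommand{\Spectra}{\textup{\textsc{Spectra}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\LAut}{LAut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof that quantum cellular automata\\ are a coarse homology theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ludewig's theorem that the group of quantum cellular automata on a bornological coarse space is the degree-zero group of a coarse homology theory.
The proof uses spin systems only, and derives the Mayer--Vietoris axiom from the second isomorphism theorem for normal subgroups of the stable automorphism group.
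\end{abstract}

\section{Introduction}

A quantum cellular automaton (QCA) is an automorphism of a spin system, that is, of a tensor product of matrix algebras indexed by the points of a space, which spreads each factor over a bounded distance only.
Ji--Yang \cite{JY} proved that the spaces of QCA on the lattices $\Z^n$ form an $\Omega$-spectrum.
Ludewig \cite{L} explained this by the following theorem, in which $X$ ranges over all bornological coarse spaces and $\QCA(X)$ is the group of QCA up to stabilization and coarsely local automorphisms.
The purpose of this paper is to give a simpler proof.

\begin{maintheorem}
There exist a coarse homology theory $Q:\BornCoarse\to\Spectra$ and a natural isomorphism of groups $Q_0(X)\cong\QCA(X)$.
\end{maintheorem}

The substance of the theorem is the Mayer--Vietoris axiom.
Cutting a QCA along a hypersurface leaves a boundary algebra, which need not be a spin system \cite{Haah}.
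The proof in \cite{L}, which builds on \cite{JY}, therefore passes to the larger category of Azumaya nets and develops a theory of their tensor factors.
It then models a homotopy pushout by Thomason's double mapping cylinder and analyzes comma categories in order to apply Quillen's Theorem~A.
The later spectrum of Jones--Sopenko--Thorngren \cite{JST}, for infinite-dimensional local algebras, is also built from a category of this kind.

\medskip

We never cut a general QCA, and so need none of these steps.
The only automorphism we cut is the swap of two copies of a spin system, which is a product over points.
Let $G(X)$ be the stable group of all QCA on $X$.
For a big family $\cY$ of subsets of $X$, the QCA supported on a member of $\cY$ form a normal subgroup $G(\cY)$, and
\[
G(\cY)\cap G(\cZ)=G(\cY\Cap\cZ).
\]
The swap shows in a few lines that $G(X)$ acts trivially on the homology of $G(\cY)$, and that $G(\cY\Cup\cZ)/G(\cY)G(\cZ)$ is abelian.
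Given these facts, the Mayer--Vietoris axiom reduces to the isomorphism $N/(M\cap N)\cong MN/M$ for $M=G(\cY)$ and $N=G(\cZ)$.
Beyond standard facts on spaces and spectra, we quote two textbook results: Quillen's group completion theorem, and the Bousfield--Kan fibre lemma together with the basic properties of $\Z$-completion.
From \cite{L} we take the definitions, but no results.

\medskip

Several ingredients are known.
The stable group, its relation to $K$-theory and the description of circuits as commutators appear in \cite{JY}.
Our Propositions~\ref{PropAbelianization} and~\ref{PropInvariance} follow the corresponding arguments of \cite{L}.
The use of the swap goes back to Arrighi--Nesme--Werner \cite{ANW}, and it is the standard way to see that QCA modulo circuits form an abelian group \cite{FHH}.
Normal subgroups of localized automorphisms are used to study anomalies by Kapustin--Xu \cite{KX} and Kapustin--Spodyneiko \cite{KS}.
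Delooping by a group extension that acts trivially on the homology of its kernel is Wagoner's method in the $K$-theory of rings \cite{Wagoner}, see also \cite{Berrick}, and delooping by products with $\Z$ is due to Pedersen--Weibel \cite{PW}.
What appears to be new is the proof of the Mayer--Vietoris axiom for QCA by these means.

\tableofcontents

\section{Spin systems and QCA on coarse spaces}

This section fixes the definitions and establishes all the facts about automorphisms that we need.
It involves no homotopy theory.

\subsection{Conventions on coarse spaces}

A \emph{bornological coarse space} \cite{BE} is a set $X$ with two structures.
Its \emph{bounded} subsets cover $X$ and are stable under subsets and finite unions.
Its \emph{entourages} are subsets of $X\times X$; they include the diagonal $\Delta$ and are stable under subsets, finite unions, inverses and compositions.
For each entourage $E$, the \emph{fattening}
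\[
Y_E=\{x\in X\mid (x,y)\in E\text{ for some }y\in Y\}
\]
of a bounded set $Y$ is required to be bounded.
Subsets of $X$ carry the induced structures, and $\Z^n$ carries the metric ones.
The space $X\otimes X'$ is the set $X\times X'$, with the structures generated by products of bounded sets and products of entourages.

A map is \emph{coarse} if preimages of bounded sets are bounded and images of entourages are entourages.
These are the morphisms of $\BornCoarse$.
Two maps $f,g$ are \emph{close} if $(f\times g)(\Delta)$ is an entourage, and a \emph{coarse equivalence} is a coarse map that is invertible up to closeness.
The space $X$ is \emph{flasque} if there is a coarse map $f:X\to X$, close to the identity, such that each bounded set is disjoint from some $f^n(X)$, and $\bigcup_{n\geq0}(f^n\times f^n)(E)$ is an entourage for each entourage $E$.

A \emph{big family} is a non-empty collection of subsets of $X$ that is stable under subsets, finite unions and fattenings.
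Given two of them, the sets $Y\cap Z$, respectively $Y\cup Z$, with $Y\in\cY$ and $Z\in\cZ$, form big families $\cY\Cap\cZ$ and $\cY\Cup\cZ$.
For a functor $F$ on $\BornCoarse$, we put $F(\cY)=\colim_{Y\in\cY}F(Y)$.

\subsection{Spin systems and coarse maps}

\begin{definition}[spin systems]
A \emph{spin system} on $X$ is a unital $*$-algebra $\sA$ together with pairwise commuting unital $*$-subalgebras $\sA_x$, $x\in X$, that generate it.
We require that each $\sA_x$ is a full complex matrix algebra, and that each bounded set contains only finitely many $x$ with $\sA_x\neq\C$.
\end{definition}

Thus $\sA$ is the algebraic tensor product of the $\sA_x$.
We write $\sA_Y$ for the subalgebra generated by the $\sA_y$ with $y\in Y$.
The assignments $B\mapsto\sA_B$ obtained in this way are the \emph{local matrix nets} of \cite{L}.
Note that $\sA_Y\cap\sA_Z=\sA_{Y\cap Z}$ and that the commutant of $\sA_Y$ is $\sA_{X\setminus Y}$.
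In particular, $\sA$ has trivial center.

An \emph{isomorphism} of spin systems is a $*$-isomorphism $\varphi:\sA\to\sB$ that is \emph{controlled} by some entourage $E$, meaning that
\[
\varphi(\sA_Y)\subseteq\sB_{Y_E}\qquad\text{and}\qquad\varphi^{-1}(\sB_Y)\subseteq\sA_{Y_E}\qquad\text{for all }Y\subseteq X.
\]
It suffices to check this on points, and we may take $E$ to be symmetric and to contain $\Delta$.
We call $\varphi$ \emph{on-site} if it is controlled by $\Delta$.
Spin systems and their isomorphisms form a symmetric monoidal groupoid $\Loc(X)$, with $(\sA\otimes\sB)_x=\sA_x\otimes\sB_x$.
The elements of the groups $\Aut(\sA)$ are the \emph{quantum cellular automata} on $X$.

For a coarse map $f:X\to X'$, let $f_*\sA$ be the same algebra with the subalgebras $(f_*\sA)_{x'}=\sA_{f^{-1}(x')}$.
An isomorphism controlled by $E$ is then controlled by $(f\times f)(E)$.
Hence $\Loc$ is a strict functor from $\BornCoarse$ to symmetric monoidal groupoids and strict symmetric monoidal functors.

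\subsection{The stable automorphism group}

Let $\N=\{1,2,\dots\}$.
A \emph{site} is a triple $(x,d,k)\in X\times\N\times\N$; it \emph{lies over} $x$ and carries the algebra $M_d(\C)$.
Let $\sU$ be the algebraic tensor product of these algebras over all sites, and let $\sU_Y$ be the factor formed by the sites over $Y$.

A set $I$ of sites is \emph{locally finite} if only finitely many of its elements lie over any bounded set.
Its sites then generate a spin system $\sA^I\subseteq\sU$.
As $I$ uses only finitely many values of $k$ over each point, we have:
\begin{equation}\label{Room}
\parbox{0.8\textwidth}{Given a locally finite $I$, every spin system on $X$ is on-site isomorphic to $\sA^J$ for some locally finite $J$ disjoint from $I$.}
\end{equation}
We let $\Aut(\sA^I)$ act on $\sU$, by the identity on all sites outside $I$.

\begin{definition}[stable group]
The \emph{stable automorphism group} of $X$ is the directed union
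\[
G(X)=\bigcup_{I\text{ locally finite}}\Aut(\sA^I).
\]
For $Y\subseteq X$, we identify $G(Y)$ with the subgroup obtained from the sets $I$ that lie over $Y$.
For a big family, we put $G(\cY)=\bigcup_{Y\in\cY}G(Y)$.
\end{definition}

\begin{lemma}[Supports]\label{LemmaSupport}
\leavevmode
\begin{enumerate}[(1)]
\item An element $g\in\Aut(\sA^I)$ lies in $G(Y)$ if and only if it fixes $\sU_{X\setminus Y}$ pointwise.
In that case $g\in\Aut(\sA^{I|_Y})$, where $I|_Y$ is the part of $I$ over $Y$.
\item For big families $\cY$ and $\cZ$, the subgroup $G(\cY)$ is normal in $G(X)$, and we have $G(\cY)\cap G(\cZ)=G(\cY\Cap\cZ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Elements of $G(Y)$ fix $\sU_{X\setminus Y}$.
Conversely, if $g$ fixes $\sA^I_{X\setminus Y}$ pointwise, then it restricts to an automorphism of the commutant $\sA^I_Y=\sA^{I|_Y}$.
If $E$ controls $g$, then $E\cap(Y\times Y)$ controls this restriction.

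(2) By (1), $G(Y)\cap G(Z)=G(Y\cap Z)$.
Let $h\in G(Y)$, and let $g\in G(X)$ be controlled by a symmetric entourage $E\supseteq\Delta$.
Then $g^{-1}$ maps $\sU_{X\setminus Y_E}$ into $\sU_{X\setminus Y}$, where $h$ is the identity.
So $ghg^{-1}\in G(Y_E)$ by (1).
\end{proof}

\begin{lemma}[Swaps]\label{LemmaSwap}
For each finite subset $T\subseteq G(X)$, there are on-site automorphisms $\sigma_Y\in G(Y)$, for $Y\subseteq X$, with $\sigma_Y^2=1$ and $\sigma_{Y\sqcup Z}=\sigma_Y\sigma_Z$, such that
\[
\sigma_Yh\sigma_Y\ \text{ commutes with }\ g\qquad\text{for all }g\in T\text{ and }h\in T\cap G(Y).
\]
\end{lemma}

\begin{proof}
Choose $I$ with $T\subseteq\Aut(\sA^I)$.
By \eqref{Room}, there is a copy $\sA^J$ of $\sA^I$ with $J$ disjoint from $I$.
Let $\sigma_Y$ exchange the factors $\sA^I_y$ and $\sA^J_y$ for all $y\in Y$.
By Lemma~\ref{LemmaSupport}(1), $h$ acts only on $\sA^I_Y$.
So $\sigma_Yh\sigma_Y$ acts only on $\sA^J$, whereas $g$ acts only on $\sA^I$.
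\end{proof}

\begin{definition}[locally inner subgroups]
A normal subgroup $N\subseteq G$ is \emph{locally inner} if for all $g\in G$ and $h_1,\dots,h_n\in N$, there is $c\in N$ with $gh_ig^{-1}=ch_ic^{-1}$ for all $i$.
\end{definition}

In this case, $N$ is also locally inner in each subgroup of $G$ containing it, and the image of $N$ in any quotient of $G$ is locally inner.
Moreover, $G$ acts trivially on the integral homology $H_*(N)$, because each class comes from a finitely generated subgroup and inner automorphisms act trivially.

The next statement contains all the geometry needed for the Mayer--Vietoris axiom.

\begin{proposition}\label{PropKey}
Let $\cY$ and $\cZ$ be big families in $X$.
\begin{enumerate}[(1)]
\item The subgroup $G(\cY)\subseteq G(X)$ is locally inner.
\item The group $G(\cY\Cup\cZ)/G(\cY)G(\cZ)$ is abelian.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $g\in G(X)$ and $h_1,\dots,h_n\in G(Y)$ with $Y\in\cY$, and apply Lemma~\ref{LemmaSwap} to these elements.
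Since $g$ commutes with $\sigma_Yh_i\sigma_Y$, the element $\sigma_Yg^{-1}\sigma_Y$ commutes with $h_i$.
Hence $c=g\sigma_Yg^{-1}\sigma_Y$ conjugates each $h_i$ as $g$ does.
It lies in $G(\cY)$, because this subgroup is normal and contains $\sigma_Y$.

(2) Let $g,h\in G(Y\cup Z)$ with $Y\in\cY$ and $Z\in\cZ$, and apply Lemma~\ref{LemmaSwap} to $\{g,h\}$.
The swap $\sigma=\sigma_{Y\cup Z}=\sigma_Y\sigma_{Z\setminus Y}$ lies in $G(\cY)G(\cZ)$.
So $h$ and $\sigma h\sigma$ agree in the quotient, and the latter commutes with $g$.
\end{proof}

\subsection{QCA and commutators}

We recall the group $\QCA(X)$ of \cite{L}.

\begin{definition}[coarsely local automorphisms]
An element $\alpha\in\Aut(\sA)$ is \emph{coarsely local} if there are subsets $B_j\subseteq X$ and pairwise commuting unital $*$-subalgebras $\sC_j\subseteq\sA_{B_j}$ with the following properties.
The set $\bigcup_jB_j\times B_j$ is an entourage, each bounded set meets only finitely many $B_j$, multiplication is an isomorphism $\bigotimes_j\sC_j\to\sA$, and $\alpha(\sC_j)=\sC_j$ for all $j$.
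These automorphisms generate a subgroup $\LAut(\sA)$.
\end{definition}

On-site automorphisms are coarsely local, and so is $\alpha\otimes\id$ if $\alpha$ is.
If $\varphi$ is an isomorphism controlled by $E$, then $\varphi\alpha\varphi^{-1}$ is coarsely local as well, with subalgebras $\varphi(\sC_j)$ and sets $(B_j)_E$.
In particular, $\LAut(\sA)$ is normal.

Write $\sA\preceq\sB$ if there is an on-site isomorphism $\sA\otimes\sA'\cong\sB$ for some spin system $\sA'$.
Then $\alpha\mapsto\alpha\otimes\id$ induces a map $\Aut(\sA)/\LAut(\sA)\to\Aut(\sB)/\LAut(\sB)$.
It is independent of choices, since two unital embeddings $\sA_x\to\sB_x$ are unitarily conjugate.

\begin{definition}[QCA group]
We set
\[
\QCA(X)=\colim_{\sA}\ \Aut(\sA)/\LAut(\sA),
\]
the colimit over the directed preorder $\preceq$.
A coarse map $f$ acts by $[\sA,\alpha]\mapsto[f_*\sA,f_*\alpha]$.
\end{definition}

\begin{proposition}\label{PropAbelianization}
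The group $\QCA(X)$ is the abelianization of $G(X)$.
\end{proposition}

\begin{proof}
By \eqref{Room}, the systems $\sA^I$ are cofinal.
So $\QCA(X)=G(X)/L$, where $L$ is the union of the groups $\LAut(\sA^I)$.
Given $g,h\in G(X)$, the swap $\sigma_X$ of Lemma~\ref{LemmaSwap} lies in $L$, and $\sigma_Xh\sigma_X$ commutes with $g$.
Hence $G(X)/L$ is abelian.

It remains to write a coarsely local $\alpha\in\Aut(\sA)$ as a commutator.
Each $B_j$ is bounded, so $\sC_j$ is finite-dimensional.
Its center is central in $\sA$, so it is a full matrix algebra.
Thus $\alpha|_{\sC_j}=\Ad_{u_j}$ for a unitary $u_j\in\sC_j$ of determinant one.
Such a unitary is a commutator $[v_j,w_j]$ of unitaries: if $u_j=\mathrm{diag}(\lambda_1,\dots,\lambda_d)$ in an orthonormal basis, take
\[
v_j=\mathrm{diag}(\lambda_1,\ \lambda_1\lambda_2,\ \dots,\ \lambda_1\cdots\lambda_d)
\]
and let $w_j$ be the cyclic shift $e_k\mapsto e_{k+1}$.
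Then $\alpha$ is the commutator of $\bigotimes_j\Ad_{v_j}$ and $\bigotimes_j\Ad_{w_j}$.
On $\sA_x$, these two automorphisms and their inverses only involve the finitely many $j$ with $x\in B_j$.
They are therefore controlled by $\Delta\cup\bigcup_jB_j\times B_j$.
\end{proof}

\section{The coarse homology theory}

We now attach to $X$ a simple space with the homology of $G(X)$, and assemble these spaces into a spectrum.

Spaces are pointed simplicial sets, categories are identified with their nerves (formed in a larger universe where necessary), and homology has integer coefficients.
Loop spaces, fibres and pullbacks are understood in the homotopy-invariant sense.

\subsection{QCA and group completion}

For a symmetric monoidal groupoid $\fC$, Quillen's category $\fC^{-1}\fC$ has as objects the pairs $(a,b)$ of objects of $\fC$.
A morphism $(a,b)\to(a',b')$ is an object $c$ together with isomorphisms $a\otimes c\to a'$ and $b\otimes c\to b'$, taken up to isomorphism of $c$.
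Let $P(\fC)$ be the component of the base point $(1,1)$.
The tensor product makes it a connected $H$-space, so it is simple.

The construction $P$ commutes with filtered colimits.
Symmetric monoidal functors induce maps, and monoidal natural isomorphisms induce homotopies.
The tensor product of two functors induces the sum of the two maps on homotopy groups.
For each object $a$, there is a map
\[
j_a:\rB\Aut(a)\longrightarrow P(\fC),
\]
which sends $\alpha$ to the automorphism $(\id_a,\alpha)$ of $(a,a)$.

\begin{theorem}[Quillen; see \cite{Grayson} or {\cite[Thm.~IV.4.8]{Weibel}}]\label{ThmQuillen}
Suppose that all the maps $\Aut(a)\to\Aut(a\otimes c)$ are injective.
Then $b\mapsto(1,b)$ induces an isomorphism
\[
H_*(\fC)[\pi_0(\fC)^{-1}]\cong H_*(\fC^{-1}\fC).
\]
\end{theorem}

Here $H_*(\fC)=\bigoplus_{[a]}H_*(\Aut(a))$, and for $z\in H_*(\Aut(a))$, the fraction $z/[a]$ corresponds to $j_a(z)$.
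On the base point component, the theorem therefore says the following.
\begin{enumerate}[(a)]
\item The classes $j_a(z)$ span $H_*(P(\fC))$.
\item We have $j_a(z)=0$ if and only if $z$ maps to zero in $H_*(\Aut(a\otimes c))$ for some $c$.
\end{enumerate}

The groupoids $\Loc(X)$ satisfy the hypothesis.
We put
\[
P(X):=P(\Loc(X)),
\]
which defines a functor from $\BornCoarse$ to spaces.

\begin{proposition}\label{PropInvariance}
The functor $P$ sends coarse equivalences to equivalences, and flasque spaces to contractible spaces.
\end{proposition}

\begin{proof}
If $f$ and $g$ are close, then the identity maps of the underlying algebras are controlled, and form a monoidal natural isomorphism $f_*\cong g_*$.
This gives the first claim.

Let $f$ be as in the definition of flasqueness, and put $S(\sA)=\bigotimes_{n\geq0}f^n_*\sA$.
This is a spin system, as each bounded set meets only finitely many $f^n(X)$.
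If $E$ controls $\varphi$, then $\bigcup_n(f^n\times f^n)(E)$ controls $\bigotimes_n\varphi$.
So $S$ is a symmetric monoidal endofunctor of $\Loc(X)$, and we have monoidal isomorphisms $S\cong\id\otimes f_*S\cong\id\otimes S$.
Hence $S_*=\id+S_*$ on the homotopy groups of $P(X)$, which must vanish.
\end{proof}

\begin{proposition}\label{PropHomology}
There are maps of spaces
\[
\rB G(Y)\longleftarrow\cI(Y)\longrightarrow P(Y),
\]
strictly natural for inclusions of subsets $Y$ of $X$, which are isomorphisms on homology.
\end{proposition}

\begin{proof}
Let $\cI(Y)$ be the category whose objects are the locally finite sets of sites over $Y$, with base point $\emptyset$.
We set $\Hom(I,J)=\Aut(\sA^J)$ if $I\subseteq J$, and $\Hom(I,J)=\emptyset$ otherwise.
Composition is the product of $G(Y)$, which defines the left map.
On the full subcategory of subsets of a fixed $J$, this map is a functor to $\rB\Aut(\sA^J)$, left adjoint to the inclusion of the object $J$.
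So it is an equivalence there.
Taking the directed union over $J$, we see that the left map is an equivalence.

The right map sends $I$ to $(\sA^I,\sA^I)$.
It sends $\alpha:I\to J$ to the morphism given by $c=\sA^{J\setminus I}$ and the isomorphisms $m$ and $\alpha\circ m$, where $m:\sA^I\otimes\sA^{J\setminus I}\to\sA^J$ is multiplication.
On the automorphisms of $J$, it restricts to $j_{\sA^J}$.
Hence the resulting map
\[
H_*(G(Y))=\colim_JH_*(\Aut(\sA^J))\longrightarrow H_*(P(Y))
\]
is given by the maps $j_{\sA^J}$.
It is surjective by (a), since each spin system on $Y$ is isomorphic to some $\sA^J$.
It is injective by (b), since by \eqref{Room} we may take $c=\sA^{J'}$ with $J'$ disjoint from $J$.
\end{proof}

\begin{corollary}\label{CorPiOne}
There is a natural isomorphism $\QCA(X)\cong\pi_1P(X)$.
\end{corollary}

\begin{proof}
By Propositions~\ref{PropAbelianization} and~\ref{PropHomology}, and because $P(X)$ is simple,
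\[
\QCA(X)\cong H_1(G(X))\cong H_1(P(X))\cong\pi_1P(X).
\]
This isomorphism sends $[\sA,\alpha]$ to the class of the loop $j_{\sA}(\alpha)$, so it commutes with coarse maps.
\end{proof}

The following delooping result will be proved in the next subsection.

\begin{theorem}\label{ThmDeloop}
There is a map $\delta:P(X)\to\Omega P(X\otimes\Z)$, natural in $X$, such that $\Omega\delta$ is an equivalence.
\end{theorem}

\subsection{Proof of the Mayer--Vietoris property}

We use the $\Z$-completion of Bousfield--Kan.
This is a functor $\Z_\infty$ on spaces that preserves the one-point space and comes with a natural map $W\to\Z_\infty W$.

\begin{theorem}[Bousfield--Kan {\cite[I.5.5, V.3 and II.5.1]{BK}}]\label{ThmBK}
\leavevmode
\begin{enumerate}[(1)]
\item The functor $\Z_\infty$ sends homology isomorphisms to equivalences.
\item If $W$ is connected and nilpotent, for instance simple, then $W\to\Z_\infty W$ is an equivalence.
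\item Let $W\to W''$ be a fibration of connected spaces with connected fibre $W'$.
If $\pi_1W''$ acts nilpotently, for instance trivially, on each $H_k(W')$, then $\Z_\infty W'\to\Z_\infty W\to\Z_\infty W''$ is a fibre sequence.
\end{enumerate}
\end{theorem}

For a group $G$, write $\hB G=\Z_\infty\rB G$.
By (3), each locally inner subgroup $N\subseteq G$ gives a fibre sequence
\begin{equation}\label{FibreSequence}
\hB N\longrightarrow\hB G\longrightarrow\hB(G/N).
\end{equation}

\begin{proposition}\label{PropMV}
For big families $\cY$ and $\cZ$ in $X$, the square
\[
\begin{tikzcd}
\Omega P(\cY\Cap\cZ)\ar[r]\ar[d]&\Omega P(\cZ)\ar[d]\\
\Omega P(\cY)\ar[r]&\Omega P(\cY\Cup\cZ)
\end{tikzcd}
\]
is a pullback.
\end{proposition}

\begin{proof}
Passing to filtered colimits in Proposition~\ref{PropHomology} gives homology isomorphisms $\rB G(\cY)\leftarrow\cI(\cY)\to P(\cY)$.
The space $P(\cY)$ is simple, being a filtered colimit of simple spaces.
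So Theorem~\ref{ThmBK} provides equivalences
\[
\hB G(\cY)\longleftarrow\Z_\infty\cI(\cY)\longrightarrow\Z_\infty P(\cY)\longleftarrow P(\cY),
\]
natural in the big family.
We may therefore replace $P$ by $\hB G$ throughout.

Put $M=G(\cY)$, $N=G(\cZ)$ and $G=G(\cY\Cup\cZ)$, so that $M\cap N=G(\cY\Cap\cZ)$ by Lemma~\ref{LemmaSupport}.
By Proposition~\ref{PropKey}(1), the subgroups $M\cap N\subseteq N$ and $M\subseteq G$ are locally inner.
So is $MN/M\subseteq G/M$, being the image of $N\subseteq G$.
As $N/(M\cap N)\cong MN/M$, three instances of \eqref{FibreSequence} form the two rows and the right column of the commutative diagram
\[
\begin{tikzcd}
\hB(M\cap N)\ar[r]\ar[d]&\hB N\ar[r]\ar[d]&\hB(MN/M)\ar[d]\\
\hB M\ar[r]&\hB G\ar[r]&\hB(G/M)\ar[d]\\
&&\hB(G/MN).
\end{tikzcd}
\]
The total fibre of the left square is thus the fibre of $\Omega\hB(MN/M)\to\Omega\hB(G/M)$, which is $\Omega^2\hB(G/MN)$.
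By Proposition~\ref{PropKey}(2), the group $G/MN$ is abelian.
Hence $\hB(G/MN)\simeq\rB(G/MN)$, and its double loop space is contractible.

In other words, the map from $\hB(M\cap N)$ to the pullback of the rest of the square has contractible fibre over the base point.
It therefore becomes an equivalence after looping.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDeloop}]
The inclusions of $X=X\times\{0\}$ into the two half-spaces give a commutative square
\begin{equation}\label{HalfSpaces}
\begin{tikzcd}
P(X)\ar[r]\ar[d]&P(X\otimes\Z_{\geq0})\ar[d]\\
P(X\otimes\Z_{\leq0})\ar[r]&P(X\otimes\Z),
\end{tikzcd}
\end{equation}
strictly natural in $X$.
The half-spaces are flasque, by translation away from $0$.
So the two off-diagonal corners are contractible, and the square defines a natural transformation $\delta$ of functors to the $\infty$-category of pointed spaces.

Let $\cY$ consist of the subsets of the sets $X\times\Z_{\leq r}$, and $\cZ$ of the subsets of the sets $X\times\Z_{\geq-r}$, for $r\geq0$.
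These are big families, $\cY\Cup\cZ$ contains $X\times\Z$, and the sets $X\times\{-r,\dots,r\}$ are cofinal in $\cY\Cap\cZ$.
In each of these three cofinal sequences, all inclusions are coarse equivalences.
By Proposition~\ref{PropInvariance}, looping \eqref{HalfSpaces} therefore gives a square equivalent to that of Proposition~\ref{PropMV}.
Hence $\Omega\delta$ is an equivalence.
\end{proof}

\subsection{Construction of the spectrum}

We use the axioms of Bunke--Engel \cite{BE} in the form given in \cite{L}.

\begin{definition}
A \emph{coarse homology theory} is a functor $F:\BornCoarse\to\Spectra$ with the following four properties.
\begin{enumerate}[(1)]
\item \emph{Coarse invariance.} Close coarse maps induce homotopic maps.
\item \emph{Vanishing on flasques.} If $X$ is flasque, then $F(X)\simeq0$.
\item \emph{Mayer--Vietoris.} For any two big families in $X$, the spectrum $F(\cY\Cup\cZ)$ is the pushout of $F(\cY)\leftarrow F(\cY\Cap\cZ)\to F(\cZ)$.
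\item \emph{$u$-continuity.} The map $\colim_EF(X_{\langle E\rangle})\to F(X)$ is an equivalence.
Here $E$ runs through the entourages of $X$, and $X_{\langle E\rangle}$ has the bounded sets of $X$ and the coarse structure generated by $E$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $Q(X)$ be the $\Omega$-spectrum with $n$-th space $\Omega P(X\otimes\Z^n)$, whose structure maps are the equivalences $\Omega\delta$ of Theorem~\ref{ThmDeloop}.
\end{definition}

The $\infty$-category $\Spectra$ is the limit of the tower of copies of pointed spaces along $\Omega$.
As $\delta$ is natural, $Q$ is therefore a functor $\BornCoarse\to\Spectra$.
We can now prove the theorem from the introduction.

\begin{theorem}
The functor $Q$ is a coarse homology theory, and $Q_0(X):=\pi_0Q(X)$ is naturally isomorphic to $\QCA(X)$.
\end{theorem}

\begin{proof}
We have $\pi_0Q(X)=\pi_1P(X)$.
The group structures agree, because the first structure map induces the homomorphism $\pi_1(\delta)$ on components.
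So Corollary~\ref{CorPiOne} gives the second claim.

For the axioms, recall that equivalences, pullbacks and filtered colimits of $\Omega$-spectra are detected and computed on each level, and that pullback squares of spectra are pushouts.

(1) The functor $-\otimes\Z^n$ preserves coarse equivalences, so $Q$ inverts them by Proposition~\ref{PropInvariance}.
Two close coarse maps $X\to X'$ combine to a coarse map $X\otimes\{0,1\}\to X'$, where $\{0,1\}\subseteq\Z$.
The two inclusions of $X$ into $X\otimes\{0,1\}$ are sections of the projection, which is a coarse equivalence.
They therefore induce homotopic maps on $Q$, and so do the two given maps.

(2) If $X$ is flasque via $f$, then $X\otimes\Z^n$ is flasque via $f\times\id$.
So all levels of $Q(X)$ are contractible by Proposition~\ref{PropInvariance}.

(3) The $n$-th space of $Q(\cY)$ is $\Omega P(\cY\otimes\Z^n)$, where $\cY\otimes\Z^n$ is the big family of subsets of the sets $Y\times\Z^n$ with $Y\in\cY$.
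This operation commutes with $\Cap$ and $\Cup$.
Hence the square in question is a pullback on each level by Proposition~\ref{PropMV}.

(4) The objects of $\Loc$ depend only on the bounded sets, and each morphism is controlled by a single entourage.
So $\Loc(X\otimes\Z^n)$ is the directed union of the groupoids $\Loc(X_{\langle E\rangle}\otimes\Z^n)$, and $\Omega P$ commutes with this union.
\end{proof}

\begin{remark}
The category $\fC^{-1}\fC$ is a model for the $K$-theory space of $\fC$, and $\Loc(X)$ is cofinal in the groupoid $\Az(X)$ of Azumaya nets.
So the spaces of our spectrum are equivalent to those of the spectrum in \cite{L}.
Theorem~\ref{ThmDeloop} for $X=\Z^n$ is the unitary case of the delooping theorem of \cite{JY}.
The additional isomorphism $\QCA(X\otimes\Z)\cong K_0(\Az(X))$ of \cite{L} concerns Azumaya nets themselves; it is not part of the theorem, and we neither use nor reprove it.
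\end{remark}

\end{document}
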